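\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Laguerre fractional integrals, term by term}\\[.4cm]
(Claude. Autonomous unpublished manuscript)
\end{center}

\bigskip\noindent
{\bf Key words.} Fractional integrals, Laguerre functions, power weights, Young's inequality

\bigskip\noindent
{\bf AMS(MOS) subject classifications.} 26A33, 33C45, 42C10

\section{Introduction}

This note gives a short proof of the weighted fractional integration theorem of Gasper, Stempak and Trebels \cite{GST}. We write the Laguerre heat kernel as a power series and take norms one term at a time. Each term leads to a convolution of two gamma densities on the multiplicative group ${\bf R}_+$. Young's inequality bounds it by gamma functions, and the theorem comes down to the convergence of a series $\sum (n+1)^{-1-\varepsilon}$.

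\medskip\noindent
We keep the notation of \cite{GST}. For $1\le p<\infty$ and $\gamma>-1$ the space $L^p_{v(\gamma)}$ carries the norm
\[
\|f\|_{L^p_{v(\gamma)}}=\Big(\int_0^\infty |f(x)|^p x^\gamma\,dx\Big)^{1/p}.
\]
For $\alpha>-1$ the functions
\[
l_k^\alpha(x)=\Big(\frac{k!}{\Gamma(k+\alpha+1)}\Big)^{1/2}e^{-x/2}L_k^\alpha(x),\qquad k\in{\bf N}_0,
\]
are orthonormal in $L^2_{v(\alpha)}$. Their linear span $E$ consists of the polynomials multiplied by $e^{-x/2}$ and is dense in each $L^p_{v(\gamma)}$. On $E$ the fractional integral of order $\sigma>0$ is the finite sum
\[
I_\sigma f=\sum_k (k+1)^{-\sigma}a_k\,l_k^\alpha,\qquad
a_k=\int_0^\infty f(y)\,l_k^\alpha(y)\,y^\alpha\,dy .
\]
The result to be proved is \cite[Theorem 1.1]{GST}.

\begin{theorem}\label{main}
Suppose that $\alpha\ge0$, $0<\sigma<\alpha+1$, $1<p\le q<\infty$,
\begin{equation}\label{hyp}
a<\frac{\alpha+1}{p'},\qquad b<\frac{\alpha+1}{q},\qquad
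\frac1q=\frac1p-\frac{\sigma-a-b}{\alpha+1},
\end{equation}
and $a+b\ge0$. Then
\begin{equation}\label{ineq}
\|I_\sigma f\|_{L^q_{v(\alpha-bq)}}\le C\,\|f\|_{L^p_{v(\alpha+ap)}},\qquad f\in E,
\end{equation}
so that $I_\sigma$ extends to a bounded operator between these spaces.
\end{theorem}

\noindent
{\bf Remarks.} 1) The proof uses three classical facts: the Hille--Hardy identity, Young's inequality and Stirling's formula. A direct check of the first, in the form needed, is given at the end of Section 2.

\smallskip\noindent
2) The assumptions $\alpha\ge0$ and $a+b\ge0$ serve only to ensure that $1/p-1/q<2\sigma$. Under this inequality the same proof applies to every $\alpha>-1$, and also to $p=1$.

\bigskip\noindent
Several proofs of Theorem \ref{main} and its variants are known. The original one combines pointwise estimates of Laguerre functions, a twisted convolution, a maximal theorem and the Stein--Weiss splitting into three regions. Gasper and Trebels \cite{GT} enlarged the range of parameters. They use projection formulas to pass to weighted inequalities for the classical fractional integrals on the half-line, which they take from the literature.

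Closest to the present argument is the simplified proof of De N\'apoli, Drelichman and Dur\'an \cite{DDD}. They keep the twisted convolution, bound its kernel by means of a generating function, and then apply Young's inequality on the multiplicative group. For this they estimate an angular integral near its singularity, distinguishing a bounded, a logarithmic and a power case. For $\alpha<0$ they add a transplantation theorem. Nowak and Stempak treat negative powers of the Laguerre operator by transference from Hermite expansions and interpolation in $\alpha$ \cite{NS1}. In \cite{NS2,NS3} they derive sharp pointwise bounds for the Laguerre and Bessel potential kernels from the heat kernels; see also Ciaurri and Roncal \cite{CR}.

Two ideas are taken from these papers. One is to write $I_\sigma$ as an integral of the heat semigroup \cite{DDD,NS1}. The other is to use Young's inequality on the multiplicative group \cite{DDD}, as Beckner \cite{Be} did for the Euclidean Stein--Weiss inequality. The series we use is also familiar, being the expansion of a noncentral $\chi^2$ density as a Poisson mixture of gamma densities. The step that I have not found in earlier work is to leave this series unsummed until the norms have been taken. Its terms are smooth and their variables separate, so the singularity of the kernel on the diagonal never has to be examined. The proof needs no generalized translation, no asymptotics of Laguerre or Bessel functions and no previously known fractional integration theorem. It splits no domain of integration and treats all admissible $p,q,a,b,\sigma$ at once.

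\medskip\noindent
Section 2 contains the whole proof of Theorem \ref{main}. Section 3 shows that the same series also yields the larger range of parameters known from \cite{GT,DDD}.

\section{Proof of the theorem}

Put $\nu=\alpha+1$. The letter $C$ denotes constants that depend only on the fixed parameters, and $X\approx Y$ means $C^{-1}Y\le X\le CY$. We begin with a majorant for
\[
T_tf=\sum_k e^{-(k+1)t}a_k\,l_k^\alpha,\qquad t>0,\quad f\in E.
\]

\begin{lemma}\label{heat}
Let $\alpha>-1$ and $M=\sup_{t>0}e^{-t}\big(t/(1-e^{-t})\big)^{\nu}<\infty$. For $f\in E$ and $x,t>0$,
\[
|T_tf(x)|\le \frac{M}{t^{\nu}}\sum_{n=0}^\infty\frac{(x/t)^ne^{-x/t}}{n!\,\Gamma(n+\nu)}
\int_0^\infty (y/t)^ne^{-y/t}\,|f(y)|\,y^\alpha\,dy .
\]
\end{lemma}

\noindent
{\bf Proof.} The Hille--Hardy identity \cite[(5.1.15)]{Sz}, with its Bessel function written as a power series, states that for $0<r<1$ and $x,y>0$
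\begin{equation}\label{HH}
\sum_{k=0}^\infty r^k l_k^\alpha(x)l_k^\alpha(y)
=\frac{1}{(1-r)^{\nu}}\exp\Big(-\frac{1+r}{1-r}\,\frac{x+y}{2}\Big)
\sum_{n=0}^\infty\frac{1}{n!\,\Gamma(n+\nu)}\Big(\frac{rxy}{(1-r)^2}\Big)^n .
\end{equation}
Call the right side $P_r(x,y)$. Since $\sum_k r^{2k}l_k^\alpha(x)^2=P_{r^2}(x,x)<\infty$, the left side converges in $L^2_{v(\alpha)}$ as a function of $y$. We may therefore integrate it termwise against $f$, and obtain
\[
T_tf(x)=r\int_0^\infty P_r(x,y)f(y)\,y^\alpha\,dy,\qquad r=e^{-t}.
\]
Now insert the bounds
\[
\frac{r}{(1-r)^{\nu}}\le \frac{M}{t^{\nu}},\qquad
\frac12\,\frac{1+r}{1-r}=\frac{1}{2\tanh(t/2)}\ge\frac1t,\qquad
\frac{r}{(1-r)^2}=\frac1{4\sinh^2(t/2)}\le\frac1{t^2}.
\]
The last two follow from $\tanh u\le u\le\sinh u$ for $u>0$. \hfill$\Box$

\bigskip\noindent
From now on $\|\cdot\|_s$ is the norm of $L^s({\bf R}_+,dx/x)$, and
\[
F*G(x)=\int_0^\infty F(x/t)\,G(t)\,\frac{dt}{t}.
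\]
The substitution $x=e^u$ turns this into ordinary convolution on ${\bf R}$. Thus Young's inequality \cite[Sec.~4.2]{LL} reads
\begin{equation}\label{young}
\|F*G\|_q\le\|F\|_s\|G\|_p,\qquad \frac1{s'}=\frac1p-\frac1q,\quad 1\le p\le q\le\infty .
\end{equation}
For $c>0$ let $h_c(x)=x^ce^{-x}$ and $\check h_c(x)=h_c(1/x)$.

\begin{lemma}\label{terms}
Let $A,B,\sigma>0$ satisfy $A+B=\nu-\sigma$, and set
\[
K_n=\frac{h_{n+A}*\check h_{n+B}}{n!\,\Gamma(n+\nu)},\qquad n\in{\bf N}_0 .
\]
Then $\|K_n\|_s\le C\,(n+1)^{-1-\sigma+1/(2s')}$ for each $1\le s\le\infty$.
\end{lemma}

\noindent
{\bf Proof.} Euler's integral gives $\|\check h_c\|_s=\|h_c\|_s=s^{-c}\,\Gamma(sc)^{1/s}$ for $s<\infty$, while $\|\check h_c\|_\infty=c^ce^{-c}$. By Stirling's formula, $\Gamma(c)\approx c^{c-1/2}e^{-c}$ for $c$ bounded away from $0$. Hence
\[
\|\check h_c\|_s\approx c^{\,c-1/(2s)}e^{-c}\approx c^{1/(2s')}\,\Gamma(c),\qquad c\ge B .
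\]
Using (\ref{young}) and $\Gamma(n+c)/n!\approx(n+1)^{c-1}$ for fixed $c>0$, we find
\begin{align*}
\|K_n\|_s\le\frac{\|h_{n+A}\|_1\|\check h_{n+B}\|_s}{n!\,\Gamma(n+\nu)}
&\le C\,\frac{\Gamma(n+A)\Gamma(n+B)}{n!\,\Gamma(n+\nu)}\,(n+1)^{1/(2s')}\\
&\le C\,(n+1)^{A+B-\nu-1+1/(2s')}. \tag*{$\Box$}
\end{align*}

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} Set
\[
A=\frac{\nu}{q}-b,\qquad B=\frac{\nu}{p'}-a,\qquad F(y)=y^{\nu-B}|f(y)| .
\]
The three conditions (\ref{hyp}) say exactly that $B>0$, $A>0$ and $A+B=\nu-\sigma$. Also
\[
\|I_\sigma f\|_{L^q_{v(\alpha-bq)}}=\|x^AI_\sigma f\|_q,\qquad
\|f\|_{L^p_{v(\alpha+ap)}}=\|F\|_p .
\]
Since $\Gamma(\sigma)(k+1)^{-\sigma}=\int_0^\infty t^{\sigma}e^{-(k+1)t}\,dt/t$, we have
\[
I_\sigma f(x)=\frac1{\Gamma(\sigma)}\int_0^\infty t^{\sigma}\,T_tf(x)\,\frac{dt}{t}.
\]
Multiply by $x^A$, apply Lemma \ref{heat}, and note that
\[
x^A\,t^{\sigma-\nu}\,|f(y)|\,y^\alpha\,dy=(x/t)^A\,(y/t)^B\,F(y)\,\frac{dy}{y}.
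\]
All terms are nonnegative, so sums and integrals may be interchanged, and
\begin{align}
x^A|I_\sigma f(x)|
&\le\frac{M}{\Gamma(\sigma)}\sum_{n=0}^\infty\frac{1}{n!\,\Gamma(n+\nu)}
\int_0^\infty h_{n+A}(x/t)\int_0^\infty h_{n+B}(y/t)F(y)\,\frac{dy}{y}\,\frac{dt}{t}\notag\\
&=\frac{M}{\Gamma(\sigma)}\sum_{n=0}^\infty K_n*F(x). \label{major}
\end{align}
Let $\delta=1/p-1/q$. By (\ref{young}) and Lemma \ref{terms} with $1/s'=\delta$,
\begin{equation}\label{series}
\|x^AI_\sigma f\|_q\le C\,\|F\|_p\sum_{n=0}^\infty (n+1)^{-1-\sigma+\delta/2}.
\end{equation}
Finally, $a+b\ge0$ and $\nu\ge1$ give $\delta=(\sigma-a-b)/\nu\le\sigma$. The series therefore converges, and (\ref{ineq}) is proved. \hfill$\Box$

\bigskip\noindent
{\bf Remark.} All that we used of (\ref{HH}) is the relation
\begin{equation}\label{eigen}
\int_0^\infty P_r(x,y)\,l_k^\alpha(y)\,y^\alpha\,dy=r^k\,l_k^\alpha(x),
\end{equation}
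and this is itself a consequence of Euler's integral. Put $u(w)=\frac12(1+w)/(1-w)$. The generating function \cite[(5.1.9)]{Sz} is
\[
e_w(y):=\sum_{k=0}^\infty w^kL_k^\alpha(y)e^{-y/2}=(1-w)^{-\nu}e^{-u(w)y},\qquad |w|<1 .
\]
For $0\le w<1$ let $z=u(r)+u(w)=(1-rw)/\big((1-r)(1-w)\big)$. Integrate the series defining $P_r$ termwise, using $\int_0^\infty y^{n+\alpha}e^{-zy}dy=\Gamma(n+\nu)z^{-n-\nu}$. An exponential series remains, and
\[
\int_0^\infty P_r(x,y)\,e_w(y)\,y^\alpha dy
=(1-rw)^{-\nu}\exp\Big(-u(r)x+\frac{rx}{(1-r)^2z}\Big)=e_{rw}(x).
\]
As $P_r(x,\cdot)$ is bounded and ${\rm Re}\,u(w)\ge1/4$ near $w=0$, we may differentiate $k$ times under the integral sign at $w=0$. This gives (\ref{eigen}).

\section{Extension to a larger range of parameters}

Nothing in the derivation of (\ref{major}) and (\ref{series}) required $\alpha\ge0$, $a+b\ge0$ or $p>1$. The series in (\ref{series}) converges precisely when $\delta<2\sigma$, and the limiting case $\delta=2\sigma$ takes only a few more lines. This recovers the following known result (cf.\ \cite{GT} and \cite[Theorem 1.1]{DDD}) without transplantation.

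\begin{theorem}\label{ext}
Suppose that $\alpha>-1$, $0<\sigma<\alpha+1$, $1<p\le q<\infty$, and that {\rm(\ref{hyp})} holds. Then {\rm(\ref{ineq})} is true provided that
\[
a+b\ge\Big(\alpha+\frac12\Big)\Big(\frac1q-\frac1p\Big).
\]
If this inequality is strict, $p=1$ is allowed as well.
\end{theorem}

\noindent
{\bf Proof.} By (\ref{hyp}) the condition on $a+b$ is equivalent to $\delta\le2\sigma$, and (\ref{series}) settles the case of strict inequality. So let $\delta=2\sigma$ and $p>1$. Then $\sigma<1/2$, and the exponent $s$ in (\ref{young}) satisfies $1/s=1-2\sigma$ and $1<s<\infty$.

Put $K=\sum_n K_n$. The weak form of Young's inequality \cite[Sec.~4.3]{LL} says that, for $1<p,q,s<\infty$ related as in (\ref{young}), convolution with $K$ maps $L^p(dx/x)$ boundedly into $L^q(dx/x)$ if
\begin{equation}\label{weak}
\int_{\{K>\lambda\}}\frac{dx}{x}\le C\lambda^{-s},\qquad\lambda>0 .
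\end{equation}
In view of (\ref{major}) it is enough to verify (\ref{weak}). Lemma \ref{terms}, used with the exponents $\infty$ and $1$, shows that for every $N\in{\bf N}_0$
\[
\Big\|\sum_{n<N}K_n\Big\|_\infty\le C_0N^{1/2-\sigma}=C_0N^{1/(2s)},\qquad
\Big\|\sum_{n\ge N}K_n\Big\|_1\le C(N+1)^{-\sigma}.
\]
Let $N$ be the integer part of $(\lambda/(2C_0))^{2s}$. The first sum is then at most $\lambda/2$, so the second exceeds $\lambda/2$ wherever $K>\lambda$. By Chebyshev's inequality the left side of (\ref{weak}) is at most
\[
C\lambda^{-1}(N+1)^{-\sigma}\le C\lambda^{-1-2s\sigma}=C\lambda^{-s}. \tag*{$\Box$}
\]

\medskip\noindent
For $p=q$ the method also gives a constant in closed form. Here $s=1$, and Gauss's evaluation of ${}_2F_1(A,B;\nu;1)$ yields
\[
\sum_{n=0}^\infty\|K_n\|_1=\sum_{n=0}^\infty\frac{\Gamma(n+A)\Gamma(n+B)}{n!\,\Gamma(n+\nu)}
=\frac{\Gamma(\sigma)\Gamma(A)\Gamma(B)}{\Gamma(A+\sigma)\Gamma(B+\sigma)} .
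\]
By (\ref{major}), inequality (\ref{ineq}) then holds with
\[
C=M\,\frac{\Gamma(A)\Gamma(B)}{\Gamma(A+\sigma)\Gamma(B+\sigma)} .
\]
Moreover $M=1$ when $\alpha\le1$, because $t/(1-e^{-t})\le e^{t/2}$. Gamma quotients of this type are well known in the Euclidean case; see \cite{Be}.

\end{document}
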